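\documentclass[10pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\Lloc}{\mathbf{L}^1_{\rm loc}}
\newcommand{\Cc}{\mathbf{C}^\infty_{\rm c}}
\newcommand{\tv}{\mathrm{TV}}
\newcommand{\Of}{\Omega_{\rm f}}
\newcommand{\Oc}{\Omega_{\rm c}}
\newcommand{\st}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{A short existence proof for a constrained two-phase transition model for vehicular traffic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns a traffic model that couples the Lighthill-Whitham-Richards equation with the Aw-Rascle-Zhang system through a metastable phase, and in which the density flux at one point of the road cannot exceed a value $F$.
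Benyahia, Donadello, Dymski and Rosini proved that wave-front tracking produces global solutions of bounded variation.
Their proof examines thirty-seven types of interaction.
We prove their theorem, for the same approximate solutions, by means of a single estimate that does not depend on the type or on the number of the incoming waves.
We also show that the hypothesis on the traces under which they obtain that non-classical shocks carry the flux $F$ is always satisfied.
\end{abstract}

\section{Introduction}

The subject of this paper is a phase transition model with a point constraint proposed in~\cite{DRDB}.
It describes a road with a bottleneck, such as a toll gate, that lets through at most $F$ vehicles per unit time.
Light traffic obeys a scalar conservation law, and heavy traffic obeys a $2\times2$ system.

Two-phase models go back to Colombo~\cite{Colombo}.
The coupling of the LWR equation~\cite{LW,Richards} with the ARZ system~\cite{AR,Zhang} is due to Goatin~\cite{Goatin} and was developed in~\cite{BR16}.
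Point constraints were studied in~\cite{CG} for the LWR equation and in~\cite{ADR16,DGR,GG} for the ARZ system.
Without constraint, weak solutions of related two-phase models can also be obtained as limits of particle systems~\cite{CGM}.

For the model considered here, global existence was proved by Benyahia, Donadello, Dymski and Rosini~\cite{BDDR}.
Their theorem covers all $\BV$ data if $F$ is at least the minimal flux $f_{\rm c}^-$ of the metastable phase, and requires a further condition on the data if $F<f_{\rm c}^-$; see~\cite{BR20} for an example in which $\BV$ bounds fail.
It also states that non-classical shocks carry the flux $F$, provided that the traces of the approximate solutions converge in a suitable sense.
Andreianov, Donadello and Rosini~\cite{ADR21} later treated constraints that are piecewise constant in time, with a notion of solution that ensures the maximality of the flux.

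Our aim is to simplify the proof of the theorem of~\cite{BDDR}.
We keep the scheme, the entropies and the decreasing functional of that paper, but use none of its results.
Most of the original proof is a study of thirty-seven types of interaction, followed by a wave by wave study of the entropy inequality and an averaging argument that removes the error due to rarefaction fronts.
We replace these steps as follows.
\begin{itemize}[leftmargin=*]
\item
The states with flux $F$ form an ordered set, and the constrained Riemann solver can be read off from this order.
To estimate an interaction at the bottleneck we then need only one fact about the incoming waves: just before the interaction, the two traces satisfy the constraint.
The same description of the solver allows us to count the interactions without listing them.
\item
One formula gives the entropy production of all the discontinuities away from the bottleneck.
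Rarefaction fronts produce no error when the parameter of the entropy is a velocity of the grid.
\end{itemize}
The first point is the main contribution; the other tools are known.
The monotonicity of the Riemann invariants away from the bottleneck is the usual argument for Temple systems~\cite{Temple}.
Counting approaching pairs of waves goes back to Glimm~\cite{Glimm}, and taking the entropy parameter in the grid is familiar from Dafermos' polygonal method~\cite{Dafermos}.
Formula~\eqref{e:godunov} is an analogue of the classical expression of the scalar Godunov flux~\cite{Osher}.
To pass to the limit in the traces we use Panov's renormalization property~\cite{Panov}, an idea brought to constrained traffic models in~\cite{ADR16}; see also~\cite{ADR21}.
We need it only for piecewise constant functions, for which it is immediate.

Section~\ref{s:main} contains the model, the statement of Theorem~\ref{t:main} and the Riemann solvers.
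Section~\ref{s:example} illustrates the main estimate on an example.
Section~\ref{s:proof} is devoted to the proof.

\section{Notations, definitions and main result}\label{s:main}

The setting is that of~\cite{BDDR}.

\subsection{Notations}

A state $u=(\rho,v)$ consists of a density and a velocity.
Its flux is $f(u)\doteq\rho\,v$, and we use the norm $|u|\doteq|\rho|+|v|$.
Fix $V>0$, $0<\rho^-<\rho^+$ and $p\in\mathbf{C}^2((0,\infty);\R)$.
Set $w^\pm\doteq V+p(\rho^\pm)$, $f_{\rm c}^\pm\doteq V\rho^\pm$ and $R\doteq p^{-1}(w^+)$.
The free-flow and congested phases are
\[
\Of\doteq[0,\rho^+]\times\{V\},\qquad
\Oc\doteq\{u:\ 0\le v\le V,\ w^-\le v+p(\rho)\le w^+\}.
\]
Let $\Omega\doteq\Of\cup\Oc$ and $\Of^-\doteq\Of\setminus\Oc$.
The state $(0,V)$ is the vacuum.
The assumptions on $p$ are
\begin{equation}\label{e:p}
p'(\rho)>0\ \text{ and }\ 2p'(\rho)+\rho\,p''(\rho)>0\ \text{ for }\rho>0,
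\qquad v<\rho\,p'(\rho)\ \text{ in }\Oc .
\end{equation}
The Lagrangian marker of $u$ and its truncation are
\[
w\doteq\begin{cases}v+p(\rho)&\text{if }u\in\Oc,\\ w^--1+\rho/\rho^-&\text{if }u\in\Of^-,\end{cases}
\qquad W\doteq\max\{w,w^-\}.
\]
Subscripts and accents are inherited: for instance, $w_\ell$ is the marker of $u_\ell$.
We write $\st{v}{w}$ for the state with velocity $v$ and marker $w$.
Since $w-v$ is an increasing bi-Lipschitz function of $\rho\in[0,R]$, this change of coordinates is bi-Lipschitz.
It turns $\Oc$ into the rectangle $[0,V]\times[w^-,w^+]$ and $\Of^-$ into the segment $\{V\}\times[w^--1,w^-)$.
By~\eqref{e:p},
\begin{equation}\label{e:mono}
f(\st{v}{w})\text{ is strictly increasing in $v$ and, for $v>0$, in $w$.}
\end{equation}

For $W\in[w^-,w^+]$ and $k\in[0,V]$ let
\[
r_k(W)\doteq p^{-1}(W-k),\qquad
\mathfrak{L}_W(\rho)\doteq\rho\,\min\{V,W-p(\rho)\},\quad 0\le\rho\le r_0(W).
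\]
The function $\mathfrak{L}_W$ equals $V\rho$ up to $\rho=r_V(W)$, and by~\eqref{e:p} it is strictly decreasing and strictly concave afterwards.
Hence it is concave, and its slopes are bounded in absolute value by $\lambda\doteq\max_{[\rho^-,R]}\rho\,p'(\rho)>V$.

A discontinuity $(u_\ell,u_r)$ with speed $\sigma$ satisfies the Rankine-Hugoniot conditions for $\rho$ and $\rho\,W$ if and only if
\begin{equation}\label{e:RH}
m\doteq\rho_\ell\,(v_\ell-\sigma)=\rho_r\,(v_r-\sigma),\qquad m\,(W_\ell-W_r)=0.
\end{equation}
Assume~\eqref{e:RH}.
If $v_\ell=v_r$, then $m=0$ and $\sigma=v_r$; this is a \emph{contact discontinuity} (CD).
If $v_\ell\ne v_r$, the slower state lies in $\Oc$; let $W$ be its marker.
Either $W_\ell=W_r$, or $m=0$ and the faster state is the vacuum.
In both cases the line $\rho\mapsto m+\sigma\rho$ is the chord of $\mathfrak{L}_W$ between $\rho_\ell$ and $\rho_r$, and we speak of a \emph{$1$-discontinuity}.
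By concavity $m\ge0$, so that $\sigma\le\min\{v_\ell,v_r\}$.
Again by concavity, the Lax inequalities hold exactly when $v_\ell>v_r$.
We then have a \emph{shock} if $u_\ell\in\Oc$ and a \emph{phase transition} if $u_\ell\in\Of^-$.
Accordingly, a discontinuity is \emph{classical} if it satisfies~\eqref{e:RH} and $v_\ell\ge v_r$, and \emph{non-classical} otherwise.

\subsection{The constrained Cauchy problem}

Given $F\in[0,f_{\rm c}^+]$, the problem is
\begin{equation}\label{e:problem}
\begin{gathered}
\rho_t+(\rho\,V)_x=0\ \text{ in }\Of,\qquad
\begin{cases}\rho_t+(\rho\,v)_x=0\\ (\rho\,w)_t+(\rho\,w\,v)_x=0\end{cases}\text{in }\Oc,\\
u(0,\cdot)=u^o,\qquad f\bigl(u(t,0_\pm)\bigr)\le F .
\end{gathered}
\end{equation}
For $k\in[0,V]$ the entropy and the entropy flux are
\[
\mathtt{E}^k(u)\doteq\chi_{\{v<k\}}\Bigl(\frac{\rho}{r_k(W)}-1\Bigr),\qquad
\mathtt{Q}^k(u)\doteq\chi_{\{v<k\}}\Bigl(\frac{f(u)}{r_k(W)}-k\Bigr).
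\]
Both are continuous in $(k,u)\in[0,V]\times\Omega$.
By~\eqref{e:mono}, $\mathtt{Q}^k(u)<0$ if $v<k$.

\begin{definition}\label{d:sol}
A function $u\in\mathbf{L}^\infty((0,\infty);\BV(\R;\Omega))\cap\mathbf{C}^0([0,\infty);\Lloc(\R;\Omega))$ is a solution of~\eqref{e:problem} if the following conditions hold, where $\phi$ ranges over $\Cc((0,\infty)\times\R)$.
\begin{enumerate}[label={\rm\textbf{(CS.\arabic*)}},leftmargin=*]
\item\label{CS1} $u(0,\cdot)=u^o$ almost everywhere.
\item\label{CS2} $\iint(\rho\,\phi_t+f(u)\,\phi_x)\dd x\dd t=0$. If $\phi(\cdot,0)\equiv0$, then also $\iint(\rho\,\phi_t+f(u)\,\phi_x)\,W\dd x\dd t=0$.
\item\label{CS3} $\iint(\mathtt{E}^k(u)\,\phi_t+\mathtt{Q}^k(u)\,\phi_x)\dd x\dd t\ge0$ if $k\in[0,V]$, $\phi\ge0$ and $\phi(\cdot,0)\equiv0$.
\item\label{CS4} $f(u(t,0_\pm))\le F$ for a.e.~$t>0$.
\end{enumerate}
\end{definition}

Consider the level set $\Gamma\doteq\{u\in\Omega: f(u)=F\}$, and let $w_F$ be the marker of $(F/V,V)$.
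The set $\Gamma\cap\Oc$ is a compact arc, reduced to a point if $F=f_{\rm c}^+$, with endpoints
\[
\st{v_F^+}{\max\{w^-,w_F\}}\quad\text{and}\quad\st{v_F^-}{w^+};
\]
this defines $v_F^-\le v_F^+$.
If $F>0$ the arc is the graph $w=v+p(F/v)$, whose slope is negative by~\eqref{e:p}.
If $F=0$ it is the side $v=0$ of $\Oc$.
The only point of $\Gamma\cap\Of$ is $\st{V}{w_F}$.
It is the first endpoint of the arc if $F\ge f_{\rm c}^-$, and it is isolated otherwise.
In all cases the points of $\Gamma$ have distinct markers, and their velocity does not increase with the marker.
For $w\in[w^--1,w^+]$ and $v\in[0,V]$ we let
\begin{align*}
\hat u(w)&\doteq\text{the point of $\Gamma$ with the least marker among those with marker}\ge w,\\
\check u(v)&\doteq\text{the point of $\Gamma$ with the largest marker among those with velocity}\ge v.
\end{align*}
These are the maps that~\cite{BDDR} defines by explicit formulas. In particular
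\begin{equation}\label{e:hatcheck}
\hat w(w)=\begin{cases}w_F&\text{if }w\le w_F,\\ \max\{w,w^-\}&\text{if }w>w_F,\end{cases}
\qquad
\check v(v)=\begin{cases}\max\{v,v_F^-\}&\text{if }v\le v_F^+,\\ V&\text{if }v>v_F^+.\end{cases}
\end{equation}
The functions $\hat w$, $\check v$ are non-decreasing and $\hat v$, $\check w$ are non-increasing.
All four are left-continuous, and they are Lipschitz if $F\ge f_{\rm c}^-$.
Moreover $\hat u\circ\hat w=\hat u$ and $\check u\circ\check v=\check u$.

Let $\tv$, $\tv_+$ and $\tv_-$ be the (essential) total, positive and negative variations.
For $u\colon\R\to\Omega$ set $\Upsilon(u)\doteq\hat\Upsilon(u)+\check\Upsilon(u)$, where
\begin{align*}
\hat\Upsilon(u)&\doteq\tv_+\bigl(\hat v(w);(-\infty,0)\bigr)+\tv_-\bigl(\hat w(w);(-\infty,0)\bigr),\\
\check\Upsilon(u)&\doteq\tv_+\bigl(\check v(v);(0,\infty)\bigr)+\tv_-\bigl(\check w(v);(0,\infty)\bigr).
\end{align*}
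Only decreases of $w$ contribute to $\hat\Upsilon$, and only increases of $v$ contribute to $\check\Upsilon$.

\begin{theorem}\label{t:main}
Let $u^o\in\BV(\R;\Omega)$, and assume either
\begin{enumerate}[label={\rm\textbf{(H.\arabic*)}},leftmargin=*]
\item\label{H1} $F\in[f_{\rm c}^-,f_{\rm c}^+]$, or
\item\label{H2} $F\in[0,f_{\rm c}^-)$ and $\Upsilon(u^o)<\infty$.
\end{enumerate}
Then the wave-front tracking approximations $u_n$ of Section~\ref{s:approx} are defined for all times, and a subsequence converges in $\Lloc$ to a solution $u$ of~\eqref{e:problem}.
There are constants $C_F^o$ and $L_F^o$, depending on $u^o$ and $F$, such that for all $t,s\ge0$
\begin{equation}\label{e:estimates}
\tv\bigl(u(t)\bigr)\le C_F^o,\qquad
\|u(t)-u(s)\|_{\mathbf{L}^1}\le L_F^o\,|t-s|,\qquad
\|u(t)\|_{\mathbf{L}^\infty}\le R+V .
\end{equation}
Non-classical discontinuities of $u$ occur only at $x=0$, and they carry the flux $F$.
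More precisely, for every Lipschitz curve $x=\delta(t)$ and a.e.~$t>0$, if $u(t,\cdot)$ jumps at $\delta(t)$ and this jump, with speed $\dot\delta(t)$, is non-classical, then $\delta(t)=0$ and $f(u(t,0_\pm))=F$.
\end{theorem}

\begin{remark}
In~\cite{BDDR} the equality $f(u(t,0_\pm))=F$ is obtained under the additional hypothesis~\eqref{e:hyp}, which we prove.
The integrability of $u^o$ assumed there is not needed.
As in the proof given there, convergence is meant along a subsequence, and the continuity of $t\mapsto u(t)\in\BV$ refers to the $\mathbf{L}^1$ distance; a moving jump is not continuous for the $\BV$ norm.
Section~\ref{s:example} shows that the last assertion of the theorem can fail at individual times.
\end{remark}

\subsection{The constrained Riemann problem}

We recall the Riemann solvers $\mathcal{R}$ of~\cite{BR16} and $\mathcal{R}_F$ of~\cite{DRDB}.
Waves between equal states are omitted.

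\begin{definition}
If $v_\ell=v_r$, then $\mathcal{R}[u_\ell,u_r]$ is a CD.
Otherwise it is a $1$-wave from $u_\ell$ to $u_*\doteq\st{v_r}{W_\ell}$, followed by a CD from $u_*$ to $u_r$.
The $1$-wave is a shock or a phase transition if $v_\ell>v_r$, and a rarefaction along $w=w_\ell$ if $v_\ell<v_r$.
\end{definition}

Shocks and rarefactions have negative speeds, and CDs have non-negative speeds.
The marker changes across a $1$-wave only in a phase transition, and then $w_\ell<w_*=w^-\le w_r$.
Therefore
\begin{equation}\label{e:M}
\text{$v$ and $w$ are monotone along }\mathcal{R}[u_\ell,u_r].
\end{equation}

Let $\mathcal{D}_1$ be the set of pairs with $f(\mathcal{R}[u_\ell,u_r](0_\pm))\le F$, and let $\mathcal{D}_2\doteq\Omega^2\setminus\mathcal{D}_1$.
We abbreviate $\hat u_\ell\doteq\hat u(w_\ell)$ and $\check u_r\doteq\check u(v_r)$, and likewise for other subscripts.

\begin{definition}
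On $\mathcal{D}_1$ we set $\mathcal{R}_F\doteq\mathcal{R}$.
On $\mathcal{D}_2$, $\mathcal{R}_F[u_\ell,u_r]$ equals $\mathcal{R}[u_\ell,\hat u_\ell]$ for $x<0$ and $\mathcal{R}[\check u_r,u_r]$ for $x>0$.
The stationary jump $(\hat u_\ell,\check u_r)$ is then called a non-classical shock (NS).
\end{definition}

\begin{proposition}\label{p:riemann}
For all $u_\ell,u_r\in\Omega$,
\begin{equation}\label{e:D2}
(u_\ell,u_r)\in\mathcal{D}_2\iff\hat v_\ell<v_r\iff\check w_r<w_\ell\iff\hat v_\ell<\check v_r .
\end{equation}
In this case the waves of $\mathcal{R}[u_\ell,\hat u_\ell]$ have negative speeds and those of $\mathcal{R}[\check u_r,u_r]$ have positive speeds.
\end{proposition}

\begin{proof}
Let $S\doteq\{u\in\Omega: v\ge v_r,\ w\ge w_\ell\}$. Then
\begin{equation}\label{e:godunov}
f\bigl(\mathcal{R}[u_\ell,u_r](0_\pm)\bigr)=\min_S f .
\end{equation}
Indeed, by~\eqref{e:mono} both sides equal $f(u_*)$ if $u_\ell\in\Oc$.
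If $u_\ell\in\Of^-$ they both equal $\min\{f(u_\ell),f(u_*)\}$, because the speed of the first wave has the sign of $f(u_*)-f(u_\ell)$.

The set $S$ is connected and contains $\st{V}{w^+}$, where $f\ge F$.
So $(u_\ell,u_r)\in\mathcal{D}_1$ if and only if $S$ meets $\Gamma$.
By the order on $\Gamma$, this is equivalent to $\hat u_\ell\in S$ and also to $\check u_r\in S$.
The first two equivalences follow.
The third holds because $\check v_r$ is the least velocity $\ge v_r$ attained on $\Gamma$.

Let $(u_\ell,u_r)\in\mathcal{D}_2$.
Then $w_\ell>\check w_r\ge w_F$ and $v_r>\hat v_\ell\ge v_F^-$, so~\eqref{e:hatcheck} gives
\begin{equation}\label{e:alt}
\begin{aligned}
&\text{either }\hat w_\ell=w_\ell&&\text{or }w_F<w_\ell<w^-=\hat w_\ell,\\
&\text{either }\check v_r=v_r&&\text{or }v_F^+<v_r<V=\check v_r .
\end{aligned}
\end{equation}
Thus $\mathcal{R}[u_\ell,\hat u_\ell]$ is a $1$-wave in $\Oc$ or a phase transition with $f(u_\ell)>F$, and its speeds are negative.
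Likewise $\mathcal{R}[\check u_r,u_r]$ is a CD with $v_r>0$ or a phase transition with $f(u_r)>F$, and its speed is positive.
\end{proof}

The states that satisfy the constraint have the following properties:
\begin{equation}\label{e:adm}
f(u)\le F\quad\Longrightarrow\quad v\le\hat v(w),\quad w\le\check w(v),\quad v\notin(v_F^+,V),\quad w\notin(w_F,w^-).
\end{equation}
The first two come from~\eqref{e:D2}, since $(u,u)\in\mathcal{D}_1$.
The last two come from~\eqref{e:mono}; both intervals are empty if $F\ge f_{\rm c}^-$.

\section{Example}\label{s:example}

Let $0<F<f_{\rm c}^+$, and take two interior points $u_a$, $u_b$ of the arc $\Gamma\cap\Oc$ with $v_a<v_b$.
The NS $(u_a,u_b)$ represents a steady queue at a toll gate.
Place a CD $(u_\ell,u_a)$ at $x=-v_a$, so that it reaches the gate at time $t=1$.

If $w_\ell>w_a$, the interaction produces a shock $(u_\ell,\hat u_\ell)$ and the NS $(\hat u_\ell,u_b)$.
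The variation of $v$ grows by $2(v_a-\hat v_\ell)$.
This is exactly twice the amount that the CD contributed to the first term of $\hat\Upsilon$.
Proposition~\ref{p:T} shows that $2\Upsilon$ pays for the growth of the variation in every interaction.

Now take $w_\ell$ slightly smaller than $w_a$, and add in $x>0$ a shock $(u_b,u_r)$ with $f(u_r)=f(u_\ell)$ that also reaches the gate at $t=1$.
At that instant the traces satisfy $v_\ell<v_r$ and $f(u_\ell)=f(u_r)<F$.
Hence the flux of non-classical discontinuities can be equal to $F$ only for almost every time.

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

We define $u_n$ in Section~\ref{s:approx}, and bound its variation and the number of its interactions in Section~\ref{s:apriori}.
We pass to the limit in Section~\ref{s:conv} and study the discontinuities of the limit in Section~\ref{s:flow}.
Following~\cite{BDDR}, we use the functional
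\[
\mathcal{T}(u)\doteq\tv(v)+\tv(w)+2\Upsilon(u).
\]
It is finite at $u^o$ under~\ref{H2}, and also under~\ref{H1} because $\hat u$ and $\check u$ are then Lipschitz.

\subsection{The approximate solution}\label{s:approx}

\subsubsection*{The grid}

The points $w_F$ and $w^-$ cut $[w^--1,w^+]$ into at most three intervals.
Divide each of them into $2^n$ equal parts, and let $\mathcal{W}_n$ be the set of nodes.
Let $\mathcal{V}_n$ consist of $\hat v(\mathcal{W}_n)$ and of the nodes that divide $[0,v_F^-]$ and $[v_F^+,V]$ into $2^n$ equal parts.
These sets increase with $n$, and their unions are dense in $[w^--1,w^+]$ and in $[0,V]$.
The grid is
\[
\mathcal{G}_n\doteq\{u\in\Omega: v\in\mathcal{V}_n,\ w\in\mathcal{W}_n\}.
\]
If it contains $u_\ell$ and $u_r$, then it contains $u_*$, $\hat u_\ell$ and $\check u_r$.

\subsubsection*{The approximate Riemann solvers}

The solvers $\mathcal{R}_n$ and $\mathcal{R}_{F,n}$ are obtained from $\mathcal{R}$ and $\mathcal{R}_F$ by replacing each rarefaction with a fan of \emph{rarefaction shocks} (RSs).
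These are $1$-discontinuities across which $w$ is constant and $v$ increases by one step of $\mathcal{V}_n$.
Their speeds are negative, and adjacent RSs move apart by concavity.
So~\eqref{e:M} and Proposition~\ref{p:riemann} remain valid.
If $u_\ell$ is the vacuum, the phase transition and the CD of $\mathcal{R}_n[u_\ell,u_r]$ have the same speed, and we regard them as one phase transition.

Every front is thus a CD, a $1$-discontinuity or an NS.
Fronts of the first two kinds satisfy~\eqref{e:RH}, and each of them is the solution that $\mathcal{R}_n$ assigns to its own two states.

\subsubsection*{The approximate solution}

Let $u_n^o\colon\R\to\mathcal{G}_n$ be any step functions such that
\begin{equation}\label{e:data}
u_n^o\to u^o\ \text{ in }\Lloc,\qquad\mathcal{T}(u_n^o)\le K,
\end{equation}
where $K$ depends only on $u^o$ and $F$.
The conditions imposed on $u_n^o$ in~\cite{BDDR} imply~\eqref{e:data}.

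Such data exist.
Indeed, after a null set is removed from $\R$, the variations in $\mathcal{T}(u^o)$ are pointwise variations.
By sampling $u^o$ outside this set, on finer and finer partitions having $0$ as a node, we get step functions $z_j\to u^o$ with $\mathcal{T}(z_j)\le\mathcal{T}(u^o)$.
Round the velocity and the marker of $z_j$ down to $\mathcal{V}_n$ and $\mathcal{W}_n$.
The result takes values in $\mathcal{G}_n$ and tends uniformly to $z_j$ as $n\to\infty$.
Its functional tends to $\mathcal{T}(z_j)$, because $\hat u$ and $\check u$ are left-continuous.
A diagonal choice gives~\eqref{e:data} for large $n$, with $K=\mathcal{T}(u^o)+1$.

At $t=0$ we apply $\mathcal{R}_{F,n}$ at $x=0$ and $\mathcal{R}_n$ at the other jumps of $u_n^o$.
An \emph{interaction} occurs when two or more fronts meet or when a front reaches $x=0$.
We solve it with $\mathcal{R}_{F,n}$ if it occurs at $x=0$, and with $\mathcal{R}_n$ otherwise.
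Simultaneous interactions at different points are treated one at a time.
This defines $u_n$ as long as interactions do not accumulate, and $f(u_n(t,0_\pm))\le F$ between interactions.

\subsection{A priori estimates}\label{s:apriori}

At an interaction we denote by $u_\ell$ and $u_r$ the states to the left and to the right of all the fronts involved.
The superscripts ``in'' and ``out'' mark the contributions of the incoming and of the outgoing fronts, stationary ones included.
If the interaction occurs at $x=0$, then $u_a$ and $u_b$ are the traces of $u_n$ at $0_-$ and $0_+$ just before it.

\begin{proposition}\label{p:T}
No interaction increases $\mathcal{T}(u_n)$ or $\Upsilon(u_n)$.
An interaction that creates an NS where there was none strictly decreases $\Upsilon(u_n)$.
\end{proposition}

\begin{proof}
Each term of $\mathcal{T}$ is a variation of a monotone function of $v$ alone or of $w$ alone.
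For given end values, it is least on monotone profiles.
By~\eqref{e:M}, no term increases at an interaction away from $x=0$.

Consider an interaction at $x=0$.
The fronts that leave to the left are not CDs, so $w$ does not decrease across them.
Those that leave to the right are not RSs, so $v$ does not increase across them.
The incoming profile passes through $u_\ell,u_a,u_b,u_r$ in this order.
Hence
\begin{equation}\label{e:ups}
\Upsilon^{\rm out}=0,\qquad\Upsilon^{\rm in}\ge A+B,
\end{equation}
where, with $[z]_+\doteq\max\{z,0\}$,
\[
A\doteq[\hat v_a-\hat v_\ell]_++[\check v_r-\check v_b]_+,\qquad
B\doteq[\check w_b-\check w_r]_++[\hat w_\ell-\hat w_a]_+ .
\]
If $(u_\ell,u_r)\in\mathcal{D}_1$, we conclude by~\eqref{e:M} and~\eqref{e:ups}.

Let $(u_\ell,u_r)\in\mathcal{D}_2$.
The outgoing profile joins $u_\ell,\hat u_\ell,\check u_r,u_r$ by monotone pieces, and~\eqref{e:D2} gives $\hat v_\ell<v_r\le\check v_r$ and $\check w_r<w_\ell\le\hat w_\ell$.
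Therefore
\begin{equation}\label{e:inout}
\begin{aligned}
\tv_+^{\rm out}(v)&=\check v_r-\min\{v_\ell,\hat v_\ell\},&\quad
\tv_+^{\rm in}(v)&\ge\max\{v_b,v_r\}-\min\{v_\ell,v_a\},\\
\tv_-^{\rm out}(w)&=\hat w_\ell-\min\{w_r,\check w_r\},&
\tv_-^{\rm in}(w)&\ge\max\{w_a,w_\ell\}-\min\{w_r,w_b\}.
\end{aligned}
\end{equation}
Since $u_a$ and $u_b$ satisfy the constraint, we have
\begin{equation}\label{e:key}
\begin{aligned}
v_a&\le\hat v_a,&\qquad\max\{v_b,v_r\}&\ge\min\{\check v_b,\check v_r\},\\
w_b&\le\check w_b,&\max\{w_a,w_\ell\}&\ge\min\{\hat w_a,\hat w_\ell\}.
\end{aligned}
\end{equation}
Indeed, the left column is contained in~\eqref{e:adm}.
The upper right inequality is clear if $\check v_r=v_r$ or $v_b=V$.
Otherwise~\eqref{e:adm} and~\eqref{e:alt} give $v_b\le v_F^+<v_r$, so that $\check v_b\le v_F^+<v_r$.
The lower right inequality is clear if $\hat w_\ell=w_\ell$.
Otherwise $w_F<w_\ell<w^-=\hat w_\ell$, and by~\eqref{e:adm} either $w_a\ge w^-=\hat w_\ell$, or $w_a\le w_F$ and $\hat w_a=w_F<w_\ell$.

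Inserting~\eqref{e:key} into~\eqref{e:inout}, we find
\[
\tv_+^{\rm out}(v)-\tv_+^{\rm in}(v)\le A,\qquad
\tv_-^{\rm out}(w)-\tv_-^{\rm in}(w)\le B .
\]
When the end values are fixed, $\tv$ changes by twice the change of $\tv_+$, or of $\tv_-$.
So $\tv(v)+\tv(w)$ grows by at most $2(A+B)$, and by~\eqref{e:ups} $\mathcal{T}$ does not increase.

Finally, if there was no NS before the interaction, then $(u_a,u_b)\in\mathcal{D}_1$.
By~\eqref{e:D2} we have $\hat v_a\ge\check v_b$ and $\hat v_\ell<\check v_r$, whence $A>0$.
\end{proof}

\begin{proposition}\label{p:finite}
For each $n$ there are finitely many interactions. Hence $u_n$ is defined for all $t\ge0$.
\end{proposition}

\begin{proof}
We first count the interactions with an incoming or outgoing NS. Let
\[
\Theta(u)\doteq\tv\bigl(\hat w(w);(-\infty,0)\bigr)+\tv\bigl(\check v(v);(0,\infty)\bigr).
\]
Since $\mathcal{G}_n$ is finite, $\Upsilon(u_n)$ and $\Theta(u_n)$ can take only finitely many values below any given bound.
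By Proposition~\ref{p:T}, an NS is thus created only finitely many times.
By~\eqref{e:M}, $\Theta$ does not increase at interactions away from $x=0$.
We claim that it strictly decreases when there is an NS both before and after an interaction at $x=0$.

In that case $\Theta^{\rm out}=0$, because $\hat w$ is constant on $[w_\ell,\hat w_\ell]$ and $\check v$ is constant on $[v_r,\check v_r]$.
The incoming NS satisfies $u_a=\hat u_a$, $u_b=\check u_b$ and $v_a<v_b$.
Suppose that a front $(u',u_a)$ arrives from the left and that $\hat w(w')=\hat w_a$.
Then $\hat u(w')=u_a$, and $(u',u_b)\in\mathcal{D}_2$ by~\eqref{e:D2}.
By Proposition~\ref{p:riemann} this front has negative speed, which is absurd.
In the same way, a front $(u_b,u')$ with $\check v(v')=\check v_b$ satisfies $\check u(v')=u_b$ and $(u_a,u')\in\mathcal{D}_2$, so it has positive speed and cannot arrive from the right.
Hence $\Theta^{\rm in}>0$, which proves the claim.
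It follows that finitely many interactions involve an NS.

After the last of them, every interaction is solved by $\mathcal{R}_n$.
Let $N$ be the number of $1$-discontinuities, and $I$ the number of pairs formed by a CD and a $1$-discontinuity to its right.
Suppose that two or more fronts collide, and that $j$ of them are $1$-discontinuities.
No front is faster than the velocity of its right state, so only the leftmost one can be a CD, and $j\ge1$.
If $j=1$, a CD overtakes a $1$-discontinuity.
The outcome is one $1$-discontinuity followed by at most one CD, so $N$ is unchanged and $I$ decreases.
If $j\ge2$, one of the fronts lowers $v$, since adjacent RSs move apart.
Then $v_r$ exceeds $v_\ell$ by at most $j-2$ steps of $\mathcal{V}_n$, so at most $\max\{1,j-2\}$ outgoing fronts are $1$-discontinuities, and $N$ decreases.

Thus $(N,I)$ decreases in the lexicographic order, and there are finitely many collisions.
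In the remaining interactions a single front crosses $x=0$ unchanged, and it cannot do so again without a collision.
\end{proof}

\subsection{Convergence}\label{s:conv}

At $t=0$, solving the jumps away from $x=0$ does not change $\mathcal{T}$, by~\eqref{e:M}.
The profile issuing from $x=0$ has at most three monotone pieces and, as in~\eqref{e:ups}, does not contribute to $\Upsilon$.
By Proposition~\ref{p:T},
\[
\mathcal{T}\bigl(u_n(t)\bigr)\le K+3\,(V+w^+-w^-+1)\qquad\text{for all }t\ge0 .
\]
The change of coordinates is bi-Lipschitz and all speeds are bounded by $\lambda$.
So $u_n$ satisfies~\eqref{e:estimates} with $C_F^o$ independent of $n$ and $L_F^o=\lambda\,C_F^o$.
By Helly's theorem~\cite[Theorem~2.4]{Bressan}, any sequence satisfying these three bounds has a subsequence that converges in $\mathbf{C}^0([0,T];\Lloc)$ for every $T$, and the limit satisfies the same bounds.
We pass to such a subsequence and call its limit $u$.

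For continuous $\eta,q\colon\Omega\to\R$, the \emph{production} of a discontinuity $(u_\ell,u_r)$ with speed $\sigma$ is
\[
\Pi\doteq(q-\sigma\eta)(u_\ell)-(q-\sigma\eta)(u_r).
\]
If the fronts of $u_n$ are $x=\delta_i(t)$, the divergence theorem gives for $\phi\in\Cc((0,\infty)\times\R)$
\begin{equation}\label{e:green}
\iint\bigl(\eta(u_n)\,\phi_t+q(u_n)\,\phi_x\bigr)\dd x\dd t=\int\sum_i\Pi_i(t)\,\phi\bigl(t,\delta_i(t)\bigr)\dd t .
\end{equation}
The left-hand side converges to the same expression with $u$ in place of $u_n$.
We use two families of pairs. The first is
\begin{equation}\label{e:renorm}
(\eta,q)=\bigl(\rho\,g(W),\,f(u)\,g(W)\bigr),\qquad g\in\mathbf{C}^0([w^-,w^+];\R).
\end{equation}
Under~\eqref{e:RH} its production is $m\,(g(W_\ell)-g(W_r))=0$; this is the renormalization property.
The second is $(\mathtt{E}^k,\mathtt{Q}^k)$, whose production we denote by $\Pi^k$.

\begin{proposition}\label{p:entropy}
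For a discontinuity satisfying~\eqref{e:RH}, we have $\Pi^k\ge0$ if $v_\ell\ge v_r$, and $\Pi^k<0$ if $v_\ell<k<v_r$.
For an RS of $u_n$ and $k\in\mathcal{V}_n$, we have $\Pi^k=0$.
\end{proposition}

\begin{proof}
On either side of the discontinuity, $\mathtt{Q}^k-\sigma\mathtt{E}^k=\chi_{\{v<k\}}\,(m/r_k(W)+\sigma-k)$.
For a CD this gives $\Pi^k=0$.
For a $1$-discontinuity on $\mathfrak{L}_W$, set $z\doteq r_k(W)$, so that $\mathfrak{L}_W(z)=kz$. Then
\[
\Pi^k=\bigl(\chi_{\{v_r<k\}}-\chi_{\{v_\ell<k\}}\bigr)\,\frac{\mathfrak{L}_W(z)-(m+\sigma z)}{z}.
\]
The first factor vanishes unless $\min\{v_\ell,v_r\}<k\le\max\{v_\ell,v_r\}$.
In that range $z$ lies between $\rho_\ell$ and $\rho_r$, and the numerator is the height of $\mathfrak{L}_W$ above its chord.
It is non-negative, and by strict concavity it is positive if $k$ lies strictly between $v_\ell$ and $v_r$.
For an RS, the only $k\in\mathcal{V}_n$ in that range is $v_r$; then $z=\rho_r$ and the numerator vanishes.
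\end{proof}

Below we use the cut-off $\theta_\varepsilon(x)\doteq[1-|x|/\varepsilon]_+$.
Lipschitz test functions are allowed by mollification.

\begin{proposition}\label{p:solution}
The limit $u$ is a solution of~\eqref{e:problem}.
Moreover, for every $q$ as in~\eqref{e:renorm} and $\psi\in\Cc((0,\infty))$,
\begin{equation}\label{e:traces}
\lim_{n\to\infty}\int q\bigl(u_n(t,0_\pm)\bigr)\,\psi(t)\dd t=\int q\bigl(u(t,0_\pm)\bigr)\,\psi(t)\dd t .
\end{equation}
\end{proposition}

\begin{proof}
Condition~\ref{CS1} follows from~\eqref{e:data}.
All the fronts except NSs satisfy~\eqref{e:RH}, and NSs lie on $x=0$ and conserve $\rho$.
So~\ref{CS2} follows from~\eqref{e:green} and~\eqref{e:renorm}, with $g\equiv1$ and with $g(W)=W$.
By~\eqref{e:green} and Proposition~\ref{p:entropy}, $u_n$ satisfies~\ref{CS3} for $k\in\mathcal{V}_n$.
Hence $u$ satisfies it for $k$ in the dense set $\mathcal{V}\doteq\bigcup_n\mathcal{V}_n$, and for all $k$ by continuity.

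For a pair~\eqref{e:renorm} we have $\eta(u_n)_t+q(u_n)_x=0$ in $x<0$.
Multiplying by $\psi(t)\,\theta_\varepsilon(x)$ and integrating over $x<0$, we get
\[
\left|\int q\bigl(u_n(t,0_-)\bigr)\,\psi\dd t-\frac1\varepsilon\int\!\!\int_{-\varepsilon}^0q(u_n)\,\psi\dd x\dd t\right|
\le\varepsilon\,\|\psi'\|_{\mathbf{L}^1}\max_\Omega|\eta| .
\]
Let $n\to\infty$ and then $\varepsilon\to0$.
Since $u(t)\in\BV$, dominated convergence gives~\eqref{e:traces} at $0_-$.
The same argument applies at $0_+$.
Finally, \eqref{e:traces} with $g\equiv1$ yields~\ref{CS4}.
\end{proof}

\subsection{The density flow through \texorpdfstring{$x=0$}{x=0}}\label{s:flow}

As in~\cite{BDDR}, set
\[
\mathtt{N}_F^k(u)\doteq f(u)\Bigl[\frac kF-\frac1{r_k(W)}\Bigr]_+\quad\text{if }F>0,\qquad\mathtt{N}_0^k(u)\doteq k .
\]
This function is either constant or a flux of the form~\eqref{e:renorm}.
So~\eqref{e:traces} gives, for all $k\in[0,V]$ and all test functions $\phi$,
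\begin{equation}\label{e:hyp}
\lim_{n\to\infty}\int\mathtt{N}_F^k\bigl(u_n(t,0_-)\bigr)\,\phi(t,0)\dd t=\int\mathtt{N}_F^k\bigl(u(t,0_-)\bigr)\,\phi(t,0)\dd t ,
\end{equation}
which is the hypothesis made in~\cite{BDDR}.
The next proposition completes the proof of Theorem~\ref{t:main}.

\begin{proposition}
Let $x=\delta(t)$ be a Lipschitz curve.
For a.e.~$t$ at which $u$ has a non-classical discontinuity on this curve, we have $\delta(t)=0$ and $f(u(t,0_\pm))=F$.
\end{proposition}

\begin{proof}
Let $\phi^\varepsilon(t,x)\doteq\phi(t,x)\,\theta_\varepsilon(x-\delta(t))$.
By dominated convergence,
\begin{equation}\label{e:local}
\lim_{\varepsilon\to0}\iint\bigl(\eta(u)\,\phi^\varepsilon_t+q(u)\,\phi^\varepsilon_x\bigr)\dd x\dd t=\int\Pi(t)\,\phi\bigl(t,\delta(t)\bigr)\dd t,
\end{equation}
where $\Pi(t)$ is computed from the traces $u(t,\delta(t)_\pm)$ and the speed $\dot\delta(t)$.
Apply this to~\ref{CS2} and~\ref{CS3}, with $\phi$ supported away from $x=0$.
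For a.e.~$t$ with $\delta(t)\ne0$ we obtain~\eqref{e:RH}, and $\Pi^k\ge0$ for all $k$ in the countable dense set $\mathcal{V}$.
By Proposition~\ref{p:entropy} the jump, if there is one, is classical.

Since $\dot\delta=0$ almost everywhere on $\{\delta=0\}$, it remains to consider the stationary jump between $u_a\doteq u(t,0_-)$ and $u_b\doteq u(t,0_+)$.
By~\ref{CS4} we may assume $F>0$.
An NS $(\hat u,\check u)$ of $u_n$ has $f(\hat u)=F$ and $\mathtt{Q}^k(\check u)\le0$, so that
\[
\Pi^k\ge\mathtt{Q}^k(\hat u)\ge-\mathtt{N}_F^k(\hat u).
\]
As $\mathtt{N}_F^k\ge0$, formula~\eqref{e:green} and Proposition~\ref{p:entropy} give, for $k\in\mathcal{V}_n$ and every $\phi\ge0$,
\[
\iint\bigl(\mathtt{E}^k(u_n)\,\phi_t+\mathtt{Q}^k(u_n)\,\phi_x\bigr)\dd x\dd t+\int\mathtt{N}_F^k\bigl(u_n(t,0_-)\bigr)\,\phi(t,0)\dd t\ge0 .
\]
We pass to the limit by~\eqref{e:hyp} and use~\eqref{e:local} with $\delta\equiv0$. For a.e.~$t$ we get
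\begin{equation}\label{e:gate1}
\mathtt{Q}^k(u_a)-\mathtt{Q}^k(u_b)+\mathtt{N}_F^k(u_a)\ge0\qquad\text{for all }k\in\mathcal{V}.
\end{equation}
Furthermore, $f(u_n)$ is continuous across $x=0$, and $f(u_n)\,W_n$ does not increase across it.
This follows from~\eqref{e:RH} for a classical front and from~\eqref{e:D2} for an NS.
By~\eqref{e:traces}, for a.e.~$t$,
\begin{equation}\label{e:gate2}
f(u_a)=f(u_b)\doteq f_0\le F,\qquad f_0\,(W_a-W_b)\ge0 .
\end{equation}

Fix $t$ satisfying~\eqref{e:gate1} and~\eqref{e:gate2}, and suppose first that $v_a\ge v_b$.
If $f_0>0$ and $W_a>W_b$, then~\eqref{e:mono} would give $f(u_a)>f(u_b)$.
Hence $f_0\,(W_a-W_b)=0$ and the jump, if there is one, is classical.

Suppose now that $v_a<v_b$, and choose $k\in\mathcal{V}\cap(v_a,v_b)$.
Then~\eqref{e:gate1} reads
\[
\max\Bigl\{\frac{f_0}{r_k(W_a)},\ \frac{k\,f_0}{F}\Bigr\}\ge k .
\]
The first entry is smaller than $k$, because $\mathtt{Q}^k(u_a)<0$.
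Therefore $f_0\ge F$, and so $f_0=F$.
\end{proof}

\end{document}
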